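\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}\renewcommand{\P}{\mathbf P}\newcommand{\bq}{\mathbf q}
\newcommand{\cA}{\mathscr A}\newcommand{\cC}{\mathscr C}\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}\newcommand{\cG}{\mathscr G}\newcommand{\cH}{\mathscr H}
\newcommand{\cI}{\mathscr I}\newcommand{\cN}{\mathscr N}\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}\newcommand{\cQ}{\mathscr Q}\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}\newcommand{\VV}{\mathbb V}
\newcommand{\tY}{\widetilde Y}\newcommand{\tcY}{\widetilde{\mathscr Y}}
\newcommand{\pH}{{}^p\!\mathscr H}\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathsf{Gr}}\newcommand{\CGr}{\mathsf{CGr}}
\newcommand{\LG}{\mathsf{LG}}\newcommand{\sQ}{\mathsf Q}
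\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IC}{IC}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\subjclass[2020]{14J45, 14J42, 14C30, 32S60}

\begin{document}

\title[Singular Gushel--Mukai varieties]{Singular Gushel--Mukai varieties:\\ vanishing cohomology and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre and Kuznetsov showed that the vanishing cohomology of a smooth Gushel--Mukai variety of dimension 4 or 6 is isomorphic to the primitive second cohomology of its double EPW sextic, provided the latter is also smooth. We remove both smoothness assumptions. Whatever the singularities, the second group embeds into the first as an integral mixed Hodge structure. The cokernel is controlled by the third EPW stratum and vanishes when this stratum is empty. In dimensions 3 and 5, the middle cohomology is always isomorphic to the first cohomology of the double EPW surface. After inverting 2, we also compute the vanishing cohomology in all higher degrees from the EPW stratification.
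\end{abstract}

\maketitle

\section{Introduction}

The Hodge structure of a smooth Gushel--Mukai (GM) variety can be read from the Eisenbud--Popescu--Walter (EPW) varieties attached to it. We show in this paper that the same is true of the mixed Hodge structures of GM varieties with arbitrary singularities.

All schemes are defined over $\C$. A {\sf GM scheme} of dimension $n\in\{3,4,5,6\}$ is an $n$-dimensional intersection
\[
X=\CGr(2,V_5)\cap\P(W)\cap Q
\]
of the cone over $\Gr(2,V_5)$ with a linear space of dimension $n+4$ and a quadric, which does not contain the vertex of the cone. Nothing else is required: $X$ may be non-normal, reducible, or non-reduced.

Such a scheme determines a Lagrangian subspace $A\subset\bw3V_6$, where $V_6$ has dimension~6, hence a stratification of $\P(V_6)$ by the sets
\[
Y_A^r=\{v\in\P(V_6)\mid \dim(A\cap(v\wedge\bw2V_6))=r\}.
\]
Each stratum has a canonical \'etale double cover, with sign local system $\Q^-$. For $r=1$ and $r=2$, these covers extend to the {\sf double EPW sextic} $\tY_A\to Y_A:=Y_A^{\ge1}$ and the {\sf double EPW surface} $\tY_A^{\ge2}\to Y_A^{\ge2}$. We keep these names when the dimensions are larger than expected.

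Call $A$ {\sf regular} if it contains no nonzero decomposable vector and $Y_A^{\ge3}=\varnothing$. The varieties $X$, $\tY_A$, and $\tY_A^{\ge2}$ are then smooth. For regular $A$, Debarre and Kuznetsov constructed isomorphisms of Hodge structures (up to Tate twists)
\[
H^n(X;\Z)_{00}\simeq H^2(\tY_A;\Z)_0\quad(n=4,6),\qquad H^n(X;\Z)\simeq H^1(\tY_A^{\ge2};\Z)\quad(n=3,5),
\]
where the subscripts denote vanishing and primitive cohomology (\cite[Theorem~5.1]{DK2} and \cite[Theorem~1.1]{DK5}). The resulting description of the period points extends to all smooth GM varieties (\cite{DK3,DK5}). The comparison of smooth GM varieties with equal or dual Lagrangians has been lifted to derived categories (\cite{KP}) and to Chow motives (\cite{FM}). The comparison results known to us for singular GM varieties concern general one-nodal varieties (\cite{DIM1}, \cite[Section~7.6]{DIM2}, \cite{GRZ}). On the EPW side, O'Grady studied the period map along the divisor of Lagrangians with decomposable vectors (\cite{O4}).

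Our main result (Theorem~\ref{main}) applies to every GM scheme, with no condition on $A$. For $n\in\{4,6\}$, it gives an exact sequence of mixed Hodge structures
\[
0\longrightarrow H^2(\tY_A;\Z)_0\xrightarrow{\ \alpha\ }H^n(X;\Z)_{00}(\tfrac n2-1)\longrightarrow H^0_c(Y_A^3;\Q^-)(-1),
\]
in which $\alpha$ respects the quadratic forms up to sign. The dimension of the last term is the number of compact connected components of $Y_A^3$ over which the double cover splits. In particular, $\alpha$ is an isomorphism when $Y_A^3=\varnothing$. It is not one in general (Remark~\ref{example}). For $n\in\{3,5\}$, no correction is needed and
\[
H^1(\tY_A^{\ge2};\Z)\simeq H^n(X;\Z)(\tfrac{n-1}2).
\]

A singular GM scheme may also have vanishing cohomology in degrees larger than $n$. We compute it in Theorem~\ref{alldegrees}. Let $\Lambda=\Z[\frac12]$. There is a complex $K_A$ on $\P(V_6)$ whose cohomology sheaves are the sign local systems of the strata $Y_A^r$ with $r\not\equiv n\pmod 2$, and
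\[
H^\bullet(\P(V_6),K_A)\simeq H^\bullet(X;\Lambda)_{00}\otimes H^\bullet(\P^2;\Lambda)
\]
as graded mixed Hodge structures, up to a shift and a twist. When $n$ is even and $Y_A^{\ge3}=\varnothing$, the left side is the whole anti-invariant cohomology of $\tY_A$. Inverting 2 is necessary here (Remark~\ref{two}).

It follows that, for $n$ of given parity, the vanishing cohomology of $X$ depends only on $A$. We also prove that the middle lattice and the higher rational groups do not change when $A$ is replaced with its dual (Corollary~\ref{dual}).

The idea of the proof is to describe all Lagrangians near $A$ by quadrics on a cone over $\Gr(2,V_5)$ with a larger vertex. Such cones also appear in \cite{KP}. The intersection cohomology of the quadric sections of this cone is a perverse sheaf on the space of quadrics, and we apply the Cayley trick to it twice. Applied to the Pl\"ucker quadrics, the trick produces $K_A$. Applied to the linear equations of $X$, it produces the vanishing cohomology. We formulate the trick with the kernel of Laumon's homogeneous Fourier transform (\cite{La}). Related methods were used for complete intersections of quadrics in \cite{CVX,N}, and $K_A$ is modeled on Lysenko's theta-sheaf (\cite{Ly}). The theorems of Debarre and Kuznetsov are used at one very general point, to match the lattices over $\Z$ and the quadratic forms.

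Section~\ref{geometry} introduces GM schemes, double EPW varieties, and the families we work with. In Section~\ref{cohomology}, we define vanishing cohomology and study integral specialization maps. Section~\ref{complex} contains the comparison in all degrees, and Section~\ref{periods} the main theorem and its consequences. Appendix~\ref{quadrics} collects the facts we need on families of quadrics.

\section{Geometry of GM schemes}\label{geometry}

\subsection{GM schemes and their Lagrangians}

Let $V_5$ be a vector space of dimension 5. We write $\Gr=\Gr(2,V_5)$ and we let $\CGr\subset\P(\C\oplus\bw2V_5)$ be the cone over $\Gr$, with vertex $\nu$. A GM scheme $X=\CGr\cap\P(W)\cap Q$ is a complete intersection in the smooth variety $\CGr\setminus\{\nu\}$, and the projection from $\nu$ defines a morphism $\gamma_X\colon X\to\Gr$.

We set $M_X:=\CGr\cap\P(W)$. Let $M'_X\subset\Gr$ be the linear section defined by the image of $W$ in $\bw2V_5$ and let $\ell$ be the codimension of this image. If $\nu\notin\P(W)$, the scheme $X$ is {\sf ordinary}; then $M_X\simeq M_X'$ and $\ell=5-n$. Otherwise, $X$ is {\sf special}; then $M_X$ is the cone over $M'_X$, the scheme $X$ is a double cover of $M'_X$, and $\ell=6-n$.

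Set $V_6:=V_5\oplus\C v_0$ and fix a volume form on $V_5$, so that $\bw3V_5=(\bw2V_5)^\vee$. We identify quadratic forms with symmetric bilinear forms and denote projections to $\bw2V_5$ by a bar. If $q$ is an equation of $Q$, the {\sf Lagrangian} of $X$ (\cite[Section~3]{DK1}) is
\begin{equation}\label{lagrangian}
A=\{v_0\wedge\bar w-\eta\mid w\in W,\ \eta\in\bw3V_5,\ \eta\wedge\bar w'=q(w,w')\text{ for all }w'\in W\}.
\end{equation}
Other choices change $A$ by an element of $\GL(V_6)$.

\subsection{EPW strata and their double covers}\label{epw}

Let $\LG$ be the Lagrangian Grassmannian of $\bw3V_6$. Let $\cF$ be the Lagrangian bundle on $\P(V_6)$ with fibers $F_v=v\wedge\bw2V_6$; its determinant is $\cO(-6)$. A {\sf chart} is a connected variety $B$ with a smooth morphism $B\to\LG$, $b\mapsto A_b$, and a trivialization of the determinant of the tautological bundle $\cA$. We let $B^0\subset B$ be the dense open subset where $A_b$ is regular, we let $g\colon B\times\P(V_6)\to B$ be the projection, and we set
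\[
\cY^r:=\{(b,v)\mid\dim(A_b\cap F_v)=r\},\qquad \cY^{\ge r}:=\textstyle\bigcup_{r'\ge r}\cY^{r'}.
\]
Over $\cY^r$, the intersection $\cI=\cA\cap\cF$ is a vector bundle and the symplectic form puts $\cA/\cI$ and $\cF/\cI$ in duality. This trivializes the square of $\det(\cI)\otimes\cO(3)$, hence defines an \'etale double cover $\tcY^r\to\cY^r$. Let $\tcY^{\ge r}$ be the normalization of $\cY^{\ge r}$ in $\tcY^r$. These are the double covers of \cite{O3,DK4}.

Since an invertible function is locally a square, the fibers of these spaces over $b$ depend only on $A=A_b$. We denote them by $Y_A^r$, $\tY_A^r$, $\tY_A^{\ge r}$, and so on, and we set $\tY_A:=\tY_A^{\ge1}$.

We define $H^2(\tY_A;\Z)_0$ as the subgroup of classes which are anti-invariant under the covering involution. For regular $A$, this is the primitive cohomology, because $H^2(Y_A;\Q)$ is spanned by the hyperplane class $\tilde h$. The square of an anti-invariant class $y$ descends to $H^4(Y_A;\Q)$. When $Y_A\ne\P(V_6)$, we let $q_B(y)$ be the value of $y^2\tilde h^2$ on the fundamental cycle of the sextic $Y_A$. For regular $A$, this is the Beauville--Bogomolov form $\frac12\int_{\tY_A}y^2\tilde h^2$.

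We now describe the local structure, with the notation of Appendix~\ref{quadrics}; in particular, $\sQ(E)$ is the space of quadratic forms on a vector space $E$. Near a point $(b,v)$, choose a Lagrangian transverse to $\cA$ and $\cF$ and write both bundles as graphs of quadratic forms. Taking the difference and splitting off a nondegenerate summand, we obtain a germ of holomorphic map
\begin{equation}\label{localmodel}
\varphi\colon (B\times\P(V_6),(b,v))\longrightarrow(\sQ(A_b\cap F_v),0)
\end{equation}
whose restriction to $B\times\{v\}$ is a submersion. The covers $\tcY^r\to\cY^r$ are locally the pullbacks by $\varphi$ of the covers $\widetilde D^r\to D^r$ of the corank strata. Thus $\cY^r$ is smooth of codimension $r(r+1)/2$. Since the $D^r$ are cones, Lemma~\ref{pi1} gives the following.

\begin{lemm}\label{unibranch}
Let $r\ge1$. Every point of $\cY^{\ge r+1}$ has exactly one preimage in $\tcY^{\ge r}$. This preimage has a basis of neighborhoods whose intersections with $\tcY^r$ are connected and simply connected.\qed
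\end{lemm}

We say that a point $(b,v)$ of $\cY^1\cup\cY^2$, or a point lying over it, is {\sf good} if $A_b\cap F_v$ contains no nonzero decomposable vector.

\begin{lemm}\label{good}
{\rm(a)} At a good point, the restriction of $\varphi$ to $\{b\}\times\P(V_6)$ is a submersion. For $r\in\{1,2\}$, the points which are not good have codimension at least $4-r$ in $\cY^r$.

\noindent{\rm(b)} For $b$ outside a closed subset of codimension at least $2$ and $A=A_b$, we have $Y_A\ne\P(V_6)$, the stratum $Y_A^2$ has a good point, and the good points of $\tY_A^1$ form a nonempty connected set.
\end{lemm}

\begin{proof}
(a) View $A_b\cap F_v$ as a subspace $L\subset\bw2(V_6/v)$. Up to a scalar, the differential of the restriction is the transpose of the wedge product $\mathsf S^2L\to\bw4(V_6/v)$. Since $\dim L\le2$, a nonzero element in the kernel of this product can be written as $\xi\cdot\xi'$, with $\xi\wedge\xi'=0$. The bivector $\xi$ has rank 4; let $V_4$ be its support. Then $\xi'$ lies in $\bw2V_4$ and is not proportional to $\xi$. The line $\P(L)$ therefore meets the quadric $\Gr(2,V_4)$, a contradiction.

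The codimension estimate holds because $\cY^r\to\Gr(r,\cF)$ is smooth and the decomposable vectors have codimension 3 in $\P(F_v)$.

(b) The points of $\cY^{\ge2}$ which are not good (including those of $\cY^{\ge3}$) form a set of dimension at most $\dim B$. Those of $\cY^1$ form a set of dimension at most $\dim B+1$. Outside a closed subset of codimension at least 2 in $B$, the fibers of these two sets thus have dimensions at most 1 and 2, respectively.

By semicontinuity, $\dim Y_A^{\ge2}\ge2$ for all $A$. For $b$ as above, $Y_A^{\ge2}$ therefore has dimension~2 and contains a good point. Near this point, $Y_A$ is a hypersurface and the cover $\tY_A^1\to Y_A^1$ is nontrivial, by (a). Moreover, $Y_A\subset\P^5$ is smooth outside a subset of dimension at most 2, hence irreducible. The connectedness follows.
\end{proof}

\subsection{The smooth case}

We will use the following known results. The dual of $A$ is its annihilator $A^\perp\subset\bw3V_6^\vee$, and the stratum $Y^\ell_{A^\perp}$ consists of the hyperplanes $U_5\subset V_6$ such that $\dim(A\cap\bw3U_5)=\ell$.

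\begin{theo}[Debarre--Kuznetsov, O'Grady]\label{smooth}
Let $A$ be a regular Lagrangian. Then $\tY_A$ is a hyperk\"ahler fourfold and $\tY_A^{\ge2}$ is a smooth connected surface whose first cohomology is anti-invariant. Every GM scheme $X$ with Lagrangian $A$ is smooth, with torsion-free cohomology. Moreover,

\noindent{\rm(a)} if $n\in\{4,6\}$, there is an isomorphism of Hodge structures $H^2(\tY_A;\Z)_0\simeq H^n(X;\Z)_{00}(\frac n2-1)$ which takes $q_B$ to $(-1)^{n/2-1}$ times the intersection form;

\noindent{\rm(b)} if $n\in\{3,5\}$, there is an isomorphism of Hodge structures $H^1(\tY_A^{\ge2};\Z)\simeq H^n(X;\Z)(\frac{n-1}2)$;

\noindent{\rm(c)} if $A^\perp$ is also regular, the Hodge structures $H^2(\tY_A;\Z)_0$ and $H^1(\tY_A^{\ge2};\Z)$ are isomorphic to those attached to $A^\perp$.
\end{theo}

For the first assertions, see \cite{O1}, \cite{DK4}, \cite[Theorem~3.16]{DK1}, and \cite[Proposition~3.4 and Corollary~B.5]{DK2}. Parts (a) and (b) are \cite[Theorem~5.1]{DK2} and \cite[Theorem~1.1]{DK5}, and part (c) is proved in \cite{O2} and \cite{DK5}.

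For $A$ general, the strata $Y^\ell_{A^\perp}$ with $\ell\le2$ are nonempty. Up to $\GL(V_6)$, such an $A$ is therefore the Lagrangian of a GM variety of each dimension $n$. For $A$ very general, the two Hodge structures in (c) have only scalar endomorphisms. For the first, this holds because double EPW sextics form a locally complete family (\cite{O1}). For the second, it holds because the monodromy group of the quadric sections of $\Gr$ is Zariski dense in the symplectic group (\cite[Th\'eor\`eme~5.10]{De}).

\subsection{A chart made of quadrics}\label{chart}

Fix $n$ and set
\[
c:=6-n,\qquad N:=\C\oplus\C^c,\qquad E:=\bw2V_5\oplus N.
\]
Let $B\subset\sQ(E)$ be the open set of forms $\bq$ such that $\Ker(\bq)\cap N=0$. For $\bq\in B$, the $\bq$-orthogonal $N^\perp$ has dimension 10. For $x\in N^\perp$, the linear form $\bq(x,-)$ belongs to $(E/N)^\vee=\bw3V_5$. The map
\[
N^\perp\longrightarrow\bw3V_6,\qquad x\longmapsto v_0\wedge\bar x-\bq(x,-)
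\]
is injective, and its image $A_\bq$ is Lagrangian because $\bq$ is symmetric. Up to sign, the differential of $\bq\mapsto A_\bq$ is the restriction $\sQ(E)\to\sQ(N^\perp)$, which is surjective. Since all line bundles on $B$ are trivial, $B$ is a chart. \emph{Unless stated otherwise, $B$ is this chart from now on.}

For $v\in V_5$, let $P_v(x,x'):=v\wedge\bar x\wedge\bar x'$ be the Pl\"ucker quadric. The set $B$ is stable under translation by $P_v$, and the definition gives
\begin{equation}\label{kernels}
A_\bq\cap F_{v_0+v}\simeq\Ker(\bq+P_v),\qquad A_\bq\cap\bw3V_5\simeq\Ker(\bq|_N).
\end{equation}
Every Lagrangian $A$ with $\dim(A\cap\bw3V_5)\le1$ is of the form $A_\bq$. Indeed, take for $\bq$ a suitable form on $\bw2V_5$ plus either $\sum_{i\ge0}z_i^2$ or $2z_0l+\sum_{i\ge1}z_i^2$, where the $z_i$ are coordinates on $N$ and $l$ is a linear form on $\bw2V_5$.

Let $S$ be the set of tuples $s=(q,l_1,\dots,l_c)$, consisting of a quadratic form and $c$ linear forms on $\C\oplus\bw2V_5$, which cut out in $\CGr$ a GM scheme $X_s$ of dimension $n$. It is open in a vector space and carries a flat family $f\colon\cX\to S$. Denoting by $y_i$ the coordinates on $\C^c$, we embed $S$ into $\sQ(E)$ by
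\begin{equation}\label{embedding}
s\longmapsto\bq=q+2\textstyle\sum y_il_i.
\end{equation}

\begin{lemm}
We have $S\subset B$, and $A_s$ is the Lagrangian of $X_s$.
\end{lemm}

\begin{proof}
If $(z\nu,y)\in N\cap\Ker(\bq)$, then $zl_i(\nu)=0$ for all $i$ and $zq(\nu,-)+\sum y_il_i=0$. Since $\nu\notin X_s$, we get $z=0$. Since the $l_i$ are independent, we get $y=0$.

A vector $(w,y)$, with $w\in\C\oplus\bw2V_5$, lies in $N^\perp$ if and only if $w\in W$ and the form $\eta=q(w,-)+\sum y_il_i$ vanishes on $\nu$. This gives~\eqref{lagrangian}.
\end{proof}

The open subset $S^0:=S\cap B^0$ is nonempty and connected.

\section{Cohomology of GM schemes}\label{cohomology}

\subsection{Conventions}\label{conventions}

Set $\Lambda:=\Z[\frac12]$. Unless other coefficients are indicated, complexes are constructible complexes of $\Lambda$-modules. Direct images are derived, and a sheaf on a locally closed subset is identified with its extension by zero. A superscript ``$-$'' denotes an anti-invariant part; thus $\Lambda_T^-$ is the sign local system of a given \'etale double cover of $T$.

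Intersection complexes are shifted so that they extend a local system placed in degree~0. On the smooth bases $B$ and $S$, we shift the perverse $t$-structure in the same way, so that \emph{local systems in degree $0$ are perverse}, and we write $\pH^i$ for its cohomology functors. We use two standard facts (see \cite[Chapter~3]{Ac}).

\begin{itemize}
\item (Artin's theorem) For an affine morphism $u$ and the usual perverse $t$-structures, $u_*$ is right $t$-exact and $u_!$ is left $t$-exact.
\item If $\pH^j(P)=0$ for $j<i$, then $\cH^j(P)=0$ for $j<i$ and $\cH^i(P)$ has no nonzero local section with nowhere dense support.
\end{itemize}

Let $\cG$ be a constructible sheaf on $B$ which is locally constant on $B^0$. For a small ball $U$ around $b\in B$ and $t\in U\cap B^0$, the map $\cG_b=\cG(U)\to\cG_t$ is called a {\sf specialization map}. Since $U\cap B^0$ is connected, it is injective if $\cG$ has no nonzero local section with nowhere dense support. The same applies to $S$ and $S^0$.

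Our comparison isomorphisms are built from constant sheaves and sign local systems by the six operations, cup-products with Chern classes, and ordinary and perverse truncations. After tensoring with $\Q$, they therefore lift to the derived categories of mixed Hodge modules (\cite[Section~4]{S}), and they induce morphisms of mixed Hodge structures on stalks.

\subsection{Vanishing cohomology}

Let $X$ be a GM scheme of dimension $n$. As in the smooth case, we set
\[
H^n(X;\Z)_{00}:=\{x\in H^n(X;\Z)\mid x\cdot\gamma_X^*H^n(\Gr;\Z)=0\},
\]
where products are evaluated on the fundamental cycle. For $n$ odd, this is all of $H^n(X;\Z)$.

The equation $q$ of $X$ in $M_X$ defines a complex $\Psi_q$ on $M_X$ (see~\eqref{psi}) and an exact sequence
\begin{equation}\label{gysin}
\cdots\to H^{j+1}(M_X;\Lambda)(1)\to H^j(M_X,\Psi_q)\to H^j(X;\Lambda)\to H^{j+2}(M_X;\Lambda)(1)\to\cdots
\end{equation}
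in which the map out of $H^j(X;\Lambda)$ is the Gysin map. We set
\[
H^j(X;\Lambda)_{00}:=H^j(M_X,\Psi_q)\ \text{ for }j>n,\qquad H^j(X;\Lambda)_{00}:=0\ \text{ for }j<n.
\]

\begin{lemm}\label{hull}
{\rm(a)} The kernel of the Gysin map on $H^n(X;\Lambda)$ is $H^n(X;\Lambda)_{00}$.

\noindent{\rm(b)} If $X$ is not an ordinary threefold, $H^j(M_X,\Psi_q)$ is the kernel of the Gysin map on $H^j(X;\Lambda)$ for all $j\ge n$.
\end{lemm}

\begin{proof}
By Pieri's formula, the product $H^i(\Gr;\Z)\to H^{i+2}(\Gr;\Z)$ by the hyperplane class $h$ is bijective for $i\in\{0,4,6,10\}$, split injective for $i=2$, and surjective for $i=8$. A hyperplane section $H$ of $\Gr$ is either a Schubert divisor, with complement $\C^6$, or smooth with $H^5(H;\Z)=0$. In both cases, $H^i(\Gr;\Z)\to H^i(H;\Z)$ is surjective for all $i$ and bijective for $i\le7$. (In the smooth case, use the Lefschetz theorem and Poincar\'e duality.)

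(b) We must show that the Gysin map onto $H^{j+1}(M_X;\Lambda)$ is surjective. If $X$ is ordinary and $n\ge4$, this follows from the above, because restriction followed by the Gysin map is the product by $2h$. If $X$ is special, we have $H^{j+1}(M_X)=H^{j+1}_c(M_X\setminus\{\nu\})\simeq H^{j-1}(M'_X)$, and pullback from $M'_X$ followed by the Gysin map is the product by 2.

(a) We claim that $H^j(M'_X;\Z)\simeq H^j(\Gr;\Z)$ for $j\le9-2\ell$. We may assume $\ell\ge1$. Let $T\subset\Gr\times\P^{\ell-1}$ be the family of hyperplane sections spanned by the equations of $M'_X$. The Leray spectral sequence of the second projection gives $H^i(T)\simeq H^i(\Gr\times\P^{\ell-1})$ for $i\le7$. The first projection has fibers $\P^{\ell-1}$ over $M'_X$ and $\P^{\ell-2}$ elsewhere, which gives the usual decomposition
\[
H^i(T)\simeq H^i(\Gr\times\P^{\ell-2})\oplus H^{i-2\ell+2}(M'_X).
\]
The claim follows. Apply it with $j=n+2$ if $X$ is ordinary and with $j=n$ if $X$ is special. In both cases, $H^{n+2}(M_X;\Z)$ is free of rank $b_n(\Gr)$.

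By the projection formula on $M_X\setminus\{\nu\}$, the kernel of the Gysin map is contained in $H^n(X;\Lambda)_{00}$. The latter has corank $b_n(\Gr)$, because the intersection form of $X$ is nondegenerate on $H^n(\Gr;\Q)$. The two groups are therefore equal.
\end{proof}

\subsection{Integral specialization maps}

In the next two propositions, $\F$ is any field.

\begin{prop}\label{spX}
For all $s\in S$, the specialization map $H^n(X_s;\F)\to H^n(X_t;\F)$ is injective.
\end{prop}

\begin{proof}
Let $P$ be the direct image on $\CGr$ of the constant sheaf $\F$ on $\CGr\setminus\{\nu\}$. Then $P[7]$ lies in nonnegative perverse degrees, and the pullback of $P$ to $\cX$ is the constant sheaf. Let $u$ be the projection from $(S\times\CGr)\setminus\cX$ to $S$. Its source is covered by the $c+1$ open subsets $\{q\ne0\}$ and $\{l_i\neq0\}$, which are affine over $S$. By Artin's theorem and Mayer--Vietoris, $\pH^j(u_!P)=0$ for $j<7-c=n+1$. We obtain an exact sequence
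\[
0\to H^n(\CGr,P)\otimes\F_S\to R^nf_*\F\to R^{n+1}u_!P.
\]
The outer terms have no nonzero local section with nowhere dense support, hence neither does the middle one.
\end{proof}

\begin{prop}\label{spY}
For all $b\in B$, the specialization maps
\[
H^2(\tY_{A_b};\F)\to H^2(\tY_{A_t};\F)\qquad\text{and}\qquad H^1(\tY^{\ge2}_{A_b};\F)\to H^1(\tY^{\ge2}_{A_t};\F)
\]
are injective.
\end{prop}

\begin{proof}
Let $r\in\{1,2\}$ and $i:=3-r$. Let $U$ be a small ball around $b$ and let $T\subset\overline T$ be its preimages in $\tcY^r\subset\tcY^{\ge r}$. By properness, $H^i(\tY_{A_b}^{\ge r})=H^i(\overline T)$. By Lemma~\ref{unibranch}, this group injects into $H^i(T)$.

Choose a closed subset $Z\subset B\setminus B^0$, of codimension at least 2 in $B$, outside of which $B\setminus B^0$ is a smooth divisor and Lemma~\ref{good}(b) holds. Set $U':=U\setminus Z$, $U^0:=U\cap B^0$, and $D:=U'\setminus U^0$. Let $T'$, $T^0$, and $T_D$ be the sets of good points of $T$ over $U'$, $U^0$, and $D$. By Lemma~\ref{good}(a), the map $T'\to U'$ is a submersion and $T\setminus T'$ has codimension at least 2 in the manifold $T$. Since $i\le2$, we have $H^i(T)=H^i(T')$ and $H^i(U')=0$.

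It remains to prove that a class $x\in H^i(T')$ which vanishes on the fiber $T_t=\tY^r_{A_t}$ is zero. Consider the Gysin sequences
\[
\xymatrix@R=6mm{
H^{i-2}(D)\ar[r]\ar[d]&0\ar[r]\ar[d]&H^i(U^0)\ar[r]\ar[d]&H^{i-1}(D)\ar[d]\\
H^{i-2}(T_D)\ar[r]&H^i(T')\ar[r]&H^i(T^0)\ar[r]&H^{i-1}(T_D).}
\]
The submersion $T_D\to D$ is surjective, with connected fibers when $i=2$. The left vertical arrow is therefore bijective and the right one is injective.

The map $T^0\to U^0$ is a fiber bundle with connected fibers. When $i=2$, they are also simply connected, being complements of surfaces in hyperk\"ahler fourfolds. Hence $x|_{T^0}$ comes from a class $y\in H^i(U^0)$. The image of $y$ in $H^{i-1}(T_D)$ vanishes, so $y=0$. Then $x$ comes from $H^{i-2}(T_D)=H^{i-2}(D)$, so $x=0$.
\end{proof}

\begin{coro}\label{saturated}
With coefficients in $\Z$, these three specialization maps are injective, with torsion-free cokernels.
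\end{coro}

\begin{proof}
Each is a morphism from a finitely generated abelian group to a free one. It is injective modulo every prime $p$, because $H^i(-;\Z)\otimes\F_p$ injects into $H^i(-;\F_p)$. Its kernel is a direct summand, hence vanishes, and its image is saturated.
\end{proof}

\section{The EPW complex}\label{complex}

Let $\eps=1$ if $n$ is even and $\eps=0$ if $n$ is odd, so that $\dim E\equiv\dim N\equiv\eps\pmod2$. We set
\[
d:=5-\eps,\qquad e:=\tfrac12(n-3+\eps)=\lfloor\tfrac n2\rfloor-1,\qquad k:=n+2c,\qquad a:=\tfrac12(k+3+\eps).
\]
Then $\dim E=k+5$, $\dim N=k-5$, and $k\ge6$.

Let $K$ be the intersection complex of $\cY^{\ge\eps}\subset B\times\P(V_6)$ with coefficients in $\Lambda^-_{\cY^\eps}$. Its restriction to $\{b\}\times\P(V_6)$ depends only on $A=A_b$ and $\eps$. We denote it by $K_A$ and call it the {\sf EPW complex}. This section is devoted to the following result.

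\begin{theo}\label{alldegrees}
Let $X$ be a GM scheme of dimension $n$, with Lagrangian $A$. The complex $K_A$ has no cohomology sheaves in odd degrees, and
\begin{equation}\label{stalks}
\cH^{2j}(K_A)\simeq\Lambda^-_{Y_A^{2j+\eps}}(-j)\qquad\text{for all }j\ge0.
\end{equation}
For every integer $j$, there is an isomorphism of mixed Hodge structures over $\Lambda$
\[
H^j(\P(V_6),K_A)\simeq\bigoplus_{i=0}^2H^{j+2e-2i}(X;\Lambda)_{00}(e-i).
\]
\end{theo}

\subsection{Local description}\label{localK}

We identify $V_5$ with $\P(V_6)\setminus\P(V_5)$ by $v\mapsto v_0+v$ and consider the smooth map
\[
\sigma\colon B\times V_5\longrightarrow B,\qquad(\bq,v)\longmapsto\bq+P_v.
\]
By~\eqref{kernels}, we have $\cY^r\cap(B\times V_5)=\sigma^{-1}(D^r)\simeq(B\cap D^r)\times V_5$. For $r\le9$, this variety has cyclic fundamental group by Lemma~\ref{pi1}. The double covers induced by $\tcY^r$ and by $\widetilde D^r$ are both nontrivial near a point of corank $r+1$, hence they are isomorphic. In particular,
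\begin{equation}\label{KE}
K|_{B\times V_5}\simeq\sigma^*K_E,
\end{equation}
where $K_E$ is the complex of Lemma~\ref{gauss}.

The space $\sQ(\C^r)$ is a transverse slice to $D^r$ in $\sQ(E)$. By the local model~\eqref{localmodel} and Lemma~\ref{gauss}, the complex $K$ therefore has no odd cohomology sheaves, and $\cH^{2j}(K)$ is a local system of rank 1 on $\cY^r$, where $r=2j+\eps$. For $r\le9$, this local system agrees with $\Lambda^-_{\cY^r}(-j)$ on a dense Zariski open subset by~\eqref{KE}, hence everywhere. Since $Y_A^{10}$ has at most one point, this proves~\eqref{stalks}.

The local model has three further consequences. The complex $K$ is self-dual up to shift. If $\iota$ is the inclusion of $B\times\P(V_5)$, we have $\iota^!K\simeq\iota^*K(-1)[-2]$. Finally, by Lemma~\ref{good}(a), the complex $K$ is locally trivial in the direction of $B^0$, so $g_*K$ has locally constant cohomology sheaves on $B^0$.

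\subsection{Quadric sections of a cone}

Let $G\subset\P(E)$ be the common zero-locus of the quadrics $P_v$. It is the cone over $\Gr$ with vertex $\P(N)$ and it has dimension $k+1$. Transversally to the vertex, it is the affine cone over $\Gr$. By the computation at the beginning of the proof of Lemma~\ref{hull}, the link of this affine cone has cohomology $\Z$ in degrees 0, 4, 9, and 13, and no other cohomology. The intersection complex $I$ of $G$ is therefore self-dual up to shift, its formation commutes with reduction modulo primes, and there is a distinguished triangle
\begin{equation}\label{IC}
\Lambda_G\longrightarrow I\longrightarrow\Lambda_{\P(N)}(-2)[-4].
\end{equation}
Since $G$ is paved by affine spaces, $H^5(G;\Lambda)$ vanishes, so that
\begin{equation}\label{onto}
H^4(G,I)\longrightarrow H^0(\P(N);\Lambda)(-2)\quad\text{is surjective.}
\end{equation}
We apply to $I$ the functor $\Phi$ defined in~\eqref{phi}, restricted to $B$, and we set $\cN:=\pH^k(\Phi(I))$.

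\begin{prop}\label{perverse}
{\rm(a)} The sheaves $\cH^{-1}(\Phi(I))$ and $\cH^3(\Phi(I))$ are constant and free of rank $1$, and the other cohomology sheaves in degrees less than $k$ vanish. Moreover, $\tau_{\ge4}\Phi(I)\simeq\cN[-k]$.

\noindent{\rm(b)} The reductions of $\cN$ modulo odd primes are perverse, hence so is its Verdier dual.

\noindent{\rm(c)} The perverse sheaf $\cN\otimes\Q$ is semisimple, with at most one nonconstant simple summand. Its general stalk is pure of weight $k$.
\end{prop}

\begin{proof}
Let $\cQ\subset B\times G$ be the universal quadric section, and let $\pi$ and $u$ be the projections to $B$ of $\cQ$ and of its complement. The morphism $u$ is affine. Since $\cQ$ is a smooth divisor relative to $G$, we have $\Phi(I)\simeq u_*I(1)[1]$. By Artin's theorem, $\pH^i(\Phi(I))=0$ for $i>k$.

The composition of the restriction and Gysin morphisms
\[
R\Gamma(G,I)\otimes\Lambda_B\longrightarrow\pi_*I\longrightarrow R\Gamma(G,I)\otimes\Lambda_B(1)[2]
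\]
is the product by $2h$. Let $\Gamma_0$ be the fiber of $2h\colon R\Gamma(G,I)\to R\Gamma(G,I)(1)[2]$. The octahedral axiom gives a triangle
\[
\Gamma_0\otimes\Lambda_B\longrightarrow\Phi(I)\longrightarrow u_!I[1].
\]
By Artin's theorem, the last term lies in perverse degrees at least $k$. Thus $\pH^i(\Phi(I))$ is the constant sheaf $H^i(\Gamma_0)$ for $i<k$.

Since 2 is invertible, $H^i(\Gamma_0)$ is the intersection cohomology in degree $i+1$ of $\widehat G\setminus\{0\}$, where $\widehat G\subset E$ is the affine cone over $G$. This cone has dimension $k+2$ and is the product of $N$ with the affine cone over $\Gr$. The stalk at $0$ of its intersection complex is $\Lambda$ in degrees 0 and 4, so the costalk lies in degrees at least $2k$. For $i\le2k-3$, it follows that $H^i(\Gamma_0)$ is $\Lambda$ if $i\in\{-1,3\}$ and vanishes otherwise. As $\cN[-k]$ has no cohomology sheaves in degrees less than $k$, this proves (a).

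The same argument works over $\F_p$ for $p$ odd, and by (a) the truncation $\tau_{\ge4}$ commutes with reduction modulo $p$. This proves (b).

Since $H^k(\Gamma_0)=0$, the morphism $\cN\to\pH^k(\pi_*I)$ is injective. Over $\Q$, its target is pure and semisimple by the decomposition theorem. It comes from the Radon transform of the simple perverse sheaf $I[k+1]$, for the second Veronese embedding of $G$. By \cite[Section~5]{Br} (see also \cite{N}), the middle perverse cohomology of the Radon transform is an equivalence between the categories of perverse sheaves on a projective space and on its dual, both taken modulo constant objects. This proves (c).
\end{proof}

\subsection{The direct image of the EPW complex}

Let $g^\circ\colon B\times V_5\to B$ be the projection. Let $\cE$ be the pullback of $K_N[-\eps]$ by the restriction map $B\to\sQ(N)$; we ignore Tate twists on $\cE$. It is a self-dual perverse sheaf. It is the intermediate extension of a local system of rank 1 on an irreducible variety, so its endomorphism ring is $\Lambda$.

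\begin{lemm}\label{affine}
The only nonzero perverse cohomology sheaves of $g^\circ_!K$ are
\[
\pH^d(g^\circ_!K)\simeq\cE\qquad\text{and}\qquad\pH^{d+2}(g^\circ_!K)\simeq\cN(a-5).
\]
\end{lemm}

\begin{proof}
Apply Lemma~\ref{cayley} to the projection $B\times V_5\times\P(E)\to B\times\P(E)$ and to the section $\bq+P_v$ of $\cO(2)$. Its linear part vanishes exactly over $G$, hence
\[
g^\circ_!\sigma^*\Phi(\Lambda_{\P(E)})\simeq\Phi(\Lambda_G)(-5)[-10].
\]
This isomorphism is compatible with the natural maps from $g_!^\circ\Lambda(1)[1]=\Lambda(-4)[-9]$ to the two sides. Taking cones and using Lemma~\ref{gauss} and~\eqref{KE}, we get
\begin{equation}\label{firstcayley}
g^\circ_!K(-a)[-2a]\simeq(\tau_{\ge0}\Phi(\Lambda_G))(-5)[-10].
\end{equation}
Now apply $\Phi$ to~\eqref{IC}. By Lemma~\ref{gauss} for $N$, the third term has $\tau_{\le3}\simeq\Lambda(-1)[-3]$ and $\tau_{\ge4}\simeq\cE[3-k]$. The map $\cH^3(\Phi(I))\to\Lambda(-1)$ is surjective by~\eqref{onto}, hence bijective by Proposition~\ref{perverse}(a). We therefore obtain a triangle
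\[
\tau_{\ge0}\Phi(\Lambda_G)\longrightarrow\cN[-k]\longrightarrow\cE[3-k].
\]
The perverse cohomology of its first term is $\cE$ in degree $k-2$ and $\cN$ in degree $k$. We conclude with~\eqref{firstcayley}, since $k+10-2a=d+2$.
\end{proof}

The sheaf $\cE$ depends on the hyperplane $V_5$, whereas $g_*K$ does not. This is why it disappears in the next statement.

\begin{prop}\label{direct}
There is an isomorphism
\[
g_*K\simeq\bigoplus_{i=0}^2\cN(a-3-i)[2-d-2i].
\]
In particular, $\cN$ is a local system on $B^0$.
\end{prop}

\begin{proof}
Denote by $\cP^i$, $\cP^i_!$, and $\cP^i_*$ the perverse cohomology sheaves of $g_*K$, $g^\circ_!K$, and $g^\circ_*K$. We omit Tate twists until the end of the proof. By Lemma~\ref{affine}, Proposition~\ref{perverse}(b), and Verdier duality, $\cP_*^i$ vanishes for $i\notin\{d-2,d\}$ and $\cP_*^d\simeq\cE$.

The product by the hyperplane class $\tilde h$ factors as $K[-2]\to\iota_*\iota^*K[-2]\simeq\iota_*\iota^!K\to K$. By the octahedral axiom, the cone $\cC$ of $\tilde h\colon g_*K[-2]\to g_*K$ fits into a triangle
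\[
g^\circ_!K[-1]\longrightarrow\cC\longrightarrow g_*^\circ K.
\]
Its perverse cohomology sheaves $\cC^i$ therefore vanish for $i\notin\{d-2,d,d+1,d+3\}$. Moreover, $\cP_!^{d+2}\simeq\cC^{d+3}$, and there is an exact sequence
\[
0\to\cC^d\to\cE\xrightarrow{\ \lambda\ }\cE\to\cC^{d+1}\to0
\]
for some $\lambda\in\Lambda$.

Since $\cC$ is locally constant on $B^0$, so is the cone of $\lambda\colon\cE\to\cE$. By~\eqref{kernels} and Lemma~\ref{gauss}, the stalk of $\cE$ at $\bq$ vanishes if $\dim(A_\bq\cap\bw3V_5)=1-\eps$, and it is a shift of $\Lambda$ if this dimension is $\eps$. Both cases occur on the connected variety $B^0$ (Section~\ref{chart}). Hence $\lambda$ is invertible, and $\cC^i=0$ for $i\notin\{d-2,d+3\}$.

Consider now the exact sequences
\[
\cC^{i-1}\to\cP^{i-2}\xrightarrow{\ \tilde h\ }\cP^i\to\cC^i.
\]
As $g_*K$ is bounded, they show that $\cP^i=0$ for $i\notin\{d-2,d,d+2\}$ and that the maps
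\[
\cP^{d-2}\xrightarrow{\ \tilde h\ }\cP^d\xrightarrow{\ \tilde h\ }\cP^{d+2}\longleftarrow\cC^{d+3}
\]
are isomorphisms. In particular, the natural map $\cP_!^{d+2}\to\cP^{d+2}$ is an isomorphism. Restoring the twists, we get $\cP^{d-2}\simeq\cP^{d+2}(2)\simeq\cN(a-3)$. The truncation map $\cP^{d-2}[2-d]\to g_*K$ and its products with $\tilde h$ and $\tilde h^2$ give a morphism from the direct sum to $g_*K$. It is an isomorphism on all perverse cohomology sheaves, hence an isomorphism.
\end{proof}

\subsection{Restriction to the family of GM schemes}

\begin{prop}\label{restriction}
For all $s\in S$ and $j\ge n$, there is an isomorphism of mixed Hodge structures
\[
\cH^{j-n}(\cN)_s\simeq H^j(X_s;\Lambda)_{00}(-c).
\]
For $j=n$, these isomorphisms come from a morphism of sheaves $\cH^0(\cN)|_S\to R^nf_*\Lambda(-c)$.
\end{prop}

\begin{proof}
The complement of $\P(\C^c)$ in $G$ is the total space of $\cO(1)^{\oplus c}$ over $\CGr$. On this complement, $I$ is the pullback of the intersection complex of $\CGr$, which we also denote by $I$. Over $S$, the section~\eqref{embedding} is affine on the fibers, and its linear part vanishes exactly over the family $\mu\colon\mathscr M\to S$ of the schemes $M_{X_s}$. On $S\times\P(\C^c)$, the section vanishes. Lemma~\ref{cayley} therefore gives a triangle
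\[
\mu_*(I\otimes\Psi_q)(-c)[-2c]\longrightarrow\Phi(I)|_S\longrightarrow\Gamma\otimes\Lambda_S,
\]
where $\Gamma:=R\Gamma(\P(\C^c),I\otimes\Psi_0)$. The cohomology of $\Gamma$ has even weights and vanishes in degrees larger than $2c+2$. Set $\cG^j:=R^j\mu_*(I\otimes\Psi_q)$. By Proposition~\ref{perverse}(a), we obtain for $j\ge n$ a morphism
\begin{equation}\label{secondcayley}
\cG^j\longrightarrow\cH^{j-n}(\cN)(c)|_S,
\end{equation}
which is bijective for $j\ge4$ and surjective for $j=3$.

Let $X=X_s$. We claim that $H^j(M_X,\Psi_q)\to\cG^j_s$ is bijective for $j\ge4$. This is clear if $\nu\notin M_X$. Otherwise, the cone of $\Psi_q\to I\otimes\Psi_q$ is $\Lambda_\nu(-1)[-3]$ and the map $\cG^3_s\to\Lambda(-1)$ is surjective by~\eqref{onto}. The claim follows. Together with Lemma~\ref{hull} and the natural morphism $\cG^n\to R^nf_*\Lambda$, it proves the proposition unless $j=n=3$.

In this last case, we have two surjections from $\cG^3$: the morphism~\eqref{secondcayley} and, by Lemma~\ref{hull}(a), the morphism $\cG^3\to R^3f_*\Lambda$. It is enough to show that they have the same kernel.

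At a general point of $S$, the scheme $M_X$ is smooth. The two kernels are quotients of twists of $H^{2c+2}(\Gamma)$ and of $H^4(M_X;\Lambda)$, so they have even weights. The two targets are torsion-free and pure of weight 3, by Proposition~\ref{perverse} and Theorem~\ref{smooth}. The kernels therefore agree at such a point. They then agree everywhere, because the specialization maps of both targets are injective. For the first target, this holds because $\cN$ is perverse and locally constant on $B^0$; for the second, it is Corollary~\ref{saturated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alldegrees}]
The cohomology sheaves were computed in Section~\ref{localK}. Write $X=X_s$, take stalks at $s$ in Proposition~\ref{direct}, and apply Proposition~\ref{restriction}. The indices are as stated because $a-3-c=e$ and $n+2-d=2e$.
\end{proof}

\begin{rema}\label{two}
If $n$ is even and $Y_A^{\ge3}=\varnothing$, the theorem computes $H^j(\tY_A;\Lambda)^-$ for all $j$. The same formula is false over $\Z$, already for $A$ very general and $j=6$. Indeed, $H^6(\tY_A;\Z)$ is the dual of the lattice $H^2(\tY_A;\Z)$, which has discriminant 2 and in which $\tilde h$ has divisibility~1. Hence $H^6(\tY_A;\Z)^-$ contains $H^2(\tY_A;\Z)_0$ with index 2. An isomorphism between these two Hodge structures would be a rational scalar whose 22nd power is 2.
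\end{rema}

\section{Periods of GM schemes}\label{periods}

We now return to integral coefficients and prove our main theorem.

\begin{theo}\label{main}
Let $X$ be a GM scheme of dimension $n$, with Lagrangian $A$.

\noindent{\rm(a)} If $n\in\{4,6\}$, there is an exact sequence of mixed Hodge structures
\[
0\longrightarrow H^2(\tY_A;\Z)_0\xrightarrow{\ \alpha\ }H^n(X;\Z)_{00}(\tfrac n2-1)\longrightarrow H_c^0(Y_A^3;\Q^-)(-1).
\]
After tensoring with $\Q$, it continues with $H^3(\tY_A;\Q)^-\to H^{n+1}(X;\Q)_{00}(\frac n2-1)$. In particular, $\alpha$ is an isomorphism when $Y_A^3=\varnothing$. If $Y_A\ne\P(V_6)$, so that $q_B$ is defined, we have
\[
\alpha(y)^2=(-1)^{n/2-1}q_B(y)\qquad\text{for all }y\in H^2(\tY_A;\Z)_0.
\]

\noindent{\rm(b)} If $n\in\{3,5\}$, there is an isomorphism of mixed Hodge structures
\[
\alpha\colon H^1(\tY_A^{\ge2};\Z)\xrightarrow{\ \sim\ }H^n(X;\Z)(\tfrac{n-1}2).
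\]
\end{theo}

The proof is given in Section~\ref{proofmain}. In Section~\ref{partners}, we compare GM schemes with equal or dual Lagrangians.

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

We first construct $\alpha$ over $\Q$. By Theorem~\ref{alldegrees}, we have
\[
H^{d-2+i}(\P(V_6),K_A)\simeq H^{n+i}(X;\Lambda)_{00}(e)\qquad\text{for }i\in\{0,1\}.
\]
By Lemma~\ref{unibranch}, we also have $H^j_c(Y_A^r;\Q^-)=H^j(\tY_A^{\ge r};\Q)^-$ for $r\ge1$.

If $n$ is even, then $d-2=2$. By~\eqref{stalks}, the cohomology sequence of the triangle $\cH^0(K_A)\to K_A\to\tau_{\ge2}K_A$ gives the rational exact sequence of (a).

If $n$ is odd, then $d-2=3$. The stratum $Y_A^0$ is empty or smooth affine of dimension 5, so $H_c^j(Y_A^0;\Q^-)=0$ for $j\le4$. The same triangle now gives
\[
H^3(\P(V_6),K_A)\otimes\Q\simeq H^1(\tY_A^{\ge2};\Q)^-(-1).
\]
By Proposition~\ref{spY} and Theorem~\ref{smooth}, all of $H^1(\tY_A^{\ge2};\Q)$ is anti-invariant. This gives the isomorphism of (b) over $\Q$.

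In both cases, Propositions~\ref{direct} and~\ref{restriction} show that the maps $\alpha_s$ obtained for the schemes $X_s$ are the stalks of a morphism of sheaves on $S$. They are bijective for $s\in S^0$. Choose $s_0\in S^0$ such that $A_{s_0}$ is very general. The Hodge structure at $s_0$ has only scalar endomorphisms, so $\alpha_{s_0}$ is a rational multiple of the isomorphism of Theorem~\ref{smooth}. We rescale the morphism of sheaves so that the two are equal. Since $S^0$ is connected, $\alpha_t$ is then an isomorphism of lattices for all $t\in S^0$, and it is compatible with the quadratic forms when $n$ is even.

Let now $s$ be any point of $S$. Let $y$ be a rational class in the source of $\alpha_s$ and let $y_t$ be its specialization at a nearby point $t\in S^0$. The specialization of $\alpha_s(y)$ is $\alpha_t(y_t)$. By Corollary~\ref{saturated}, the integral cohomology groups at $s$ are torsion-free and
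\[
y\text{ integral}\iff y_t\text{ integral}\iff\alpha_t(y_t)\text{ integral}\iff\alpha_s(y)\text{ integral}.
\]
This proves (b) and the exactness in (a).

Finally, assume that $n$ is even and $Y_{A_s}\ne\P(V_6)$. The family $\cX\to S$ and the family of sextics are both flat near $s$. Hence $\alpha_s(y)^2=\alpha_t(y_t)^2$ and $q_B(y)=q_B(y_t)$, and the last assertion of (a) follows.\qed

\begin{rema}\label{example}
The last term in Theorem~\ref{main}(a) cannot be omitted. Endow $V_6$ with a nondegenerate quadratic form and let $A$ be the space of self-dual 3-vectors. Then $A\cap F_v$ has dimension 3 if $v$ is isotropic and vanishes otherwise. Thus $Y_A=Y_A^3$ is a smooth quadric, $\tY_A\to Y_A$ is a homeomorphism, and $H^2(\tY_A;\Z)_0=0$.

A hyperplane $V_5$ which is not tangent to the quadric satisfies $A\cap\bw3V_5=0$, hence defines a GM sixfold $X$. We have $K_A\simeq\Lambda_{Y_A}(-1)[-2]$, whose cohomology has Poincar\'e polynomial $(z^2+z^6)(1+z^2+z^4)$. By Theorem~\ref{alldegrees}, the groups $H^6(X;\Lambda)_{00}$ and $H^{10}(X;\Lambda)_{00}$ both have rank 1.
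\end{rema}

\subsection{Period partners and duals}\label{partners}

In this section, $B$ is an arbitrary chart. Let $\VV$ be the integral variation of Hodge structures on $B^0$ with fibers $H^2(\tY_A;\Z)_0$ if $n$ is even, and $H^1(\tY_A^{\ge2};\Z)(-1)$ if $n$ is odd.

\begin{prop}\label{invariants}
Let $X$ be a GM scheme of dimension $n$ with Lagrangian $A_b$. For all $i\ge0$, there is an isomorphism of mixed Hodge structures
\[
H^{n+i}(X;\Q)_{00}(e)\simeq\cH^i(\IC(\VV\otimes\Q))_b.
\]
For $i=0$, it identifies $H^n(X;\Z)_{00}$ with the lattice of invariants of the local monodromy group of $\VV$ at $b$.
\end{prop}

\begin{proof}
The statement does not depend on the chart, so we use the chart of Section~\ref{chart}. By Proposition~\ref{direct} and Section~\ref{proofmain}, the restriction of $\cN(a-3)\otimes\Q$ to $B^0$ is $\VV\otimes\Q$, which is not constant. By Proposition~\ref{perverse}(c), all simple summands of $\cN\otimes\Q$ therefore have full support, that is, $\cN(a-3)\otimes\Q\simeq\IC(\VV\otimes\Q)$. We conclude with Proposition~\ref{restriction} and Corollary~\ref{saturated}, after the rescaling made in Section~\ref{proofmain}.
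\end{proof}

\begin{coro}\label{dual}
Let $X$ and $X'$ be GM schemes whose dimensions $n$ and $n'$ have the same parity. Assume that their Lagrangians $A$ and $A'$ are such that $(V_6,A')$ is isomorphic to $(V_6,A)$ or to $(V_6^\vee,A^\perp)$. There are isomorphisms of mixed Hodge structures
\[
H^n(X;\Z)_{00}\simeq H^{n'}(X';\Z)_{00}(\tfrac{n'-n}2),\qquad H^{n+i}(X;\Q)_{00}\simeq H^{n'+i}(X';\Q)_{00}(\tfrac{n'-n}2)
\]
for all $i>0$.
\end{coro}

\begin{proof}
The first case follows at once from Proposition~\ref{invariants}. For the second, take for $B$ an affine space which is open in $\LG$ and contains $A$. Via $A\mapsto A^\perp$, it is also a chart for $V_6^\vee$; let $\VV^\perp$ be the corresponding variation. By Proposition~\ref{invariants}, it suffices to prove that $\VV$ and $\VV^\perp$ are isomorphic on the open subset $B^{00}$ where both are defined.

Their fibers are isomorphic by Theorem~\ref{smooth}(c). On the universal cover of $B^{00}$, there are countably many isomorphisms between the underlying integral local systems, and each respects the Hodge structures along a closed analytic subset. By Baire's theorem, one of them respects the Hodge structures everywhere. It is unique up to sign, as one sees at a very general point. Hence $\VV^\perp\simeq\VV\otimes\chi$ for a character $\chi\colon\pi_1(B^{00})\to\{\pm1\}$.

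Since $B$ is simply connected, it remains to show that $\chi$ is trivial on a small loop around any prime divisor $D\subset B$. By Lemma~\ref{good}(b) for $V_6^\vee$, there is a hyperplane $V_5$ such that $\bw3V_5$ is transverse to a general Lagrangian in $D$. The Lagrangians transverse to $\bw3V_5$ are the graphs of the quadratic forms $q$ on $\bw2V_5$. By Section~\ref{proofmain}, near a general point of $D$, the local system $\VV$ is the vanishing cohomology of the fivefolds $\Gr\cap\{q=0\}$ or of the double covers of $\Gr$ branched along them. By the Picard--Lefschetz formula, its monodromy $T$ around $D$ satisfies $\operatorname{rank}(T-1)\le1$.

The same holds for $\VV^\perp$. If $\chi$ were nontrivial on the loop, both $T-1$ and $-T-1$ would have rank at most 1. This is impossible, since $\VV$ has rank at least 20.
\end{proof}

\appendix
\section{Cohomology of families of quadrics}\label{quadrics}

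The conventions of Section~\ref{conventions} are in force. Let $s$ be a section of a line bundle $L$ on a variety $T$, with zero-locus $Z$. Let $j$ be the inclusion of the complement of the zero section in the total space of $L$. Following \cite{La}, we set $\Psi_s:=s^*j_*\Lambda(1)[1]$. The formation of $\Psi_s$ commutes with base change, and there is a triangle
\begin{equation}\label{psi}
\Psi_s\longrightarrow\Lambda_Z\longrightarrow\Lambda_T(1)[2]
\end{equation}
whose second arrow is the Gysin morphism. The following lemma is the form of the Cayley trick that we use.

\begin{lemm}\label{cayley}
Let $\rho\colon T\to T'$ be a vector bundle of rank $m$. Assume that $L$ is pulled back from $T'$ and that $s$ is affine on the fibers. Let $T_0\subset T'$ be the locus where the linear part of $s$ vanishes and let $s_0$ be the induced section on $T_0$. Then $\rho_!\Psi_s\simeq\Psi_{s_0}(-m)[-2m]$.
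\end{lemm}

\begin{proof}
Over $T_0$, this is the projection formula. A stalk at a point outside $T_0$ is a shift of $R\Gamma_c(\C,j_*\Lambda)$. It vanishes because the Gysin map $H^0(\{0\})\to H^2_c(\C)$ is bijective.
\end{proof}

Let now $E$ be any vector space of dimension $m\ge1$, let $\sQ(E)$ be the space of quadratic forms on $E$, and let $D^r\subset\sQ(E)$ be the locus of forms $\bq$ of corank $r$. Over $D^r$, the discriminant trivializes the square of $\det(E/\Ker(\bq))$, hence defines an \'etale double cover $\widetilde D^r\to D^r$.

\begin{lemm}\label{pi1}
The variety $\widetilde D^r$ is connected for $r<m$, and simply connected for $1\le r<m$. If $N\subset E$ has codimension larger than $r$, the set of $\bq\in D^r$ such that $\Ker(\bq)\cap N=0$ has cyclic fundamental group.
\end{lemm}

\begin{proof}
The map $\bq\mapsto\Ker(\bq)$ makes $D^r$ a fiber bundle over $\Gr(r,E)$ with fiber $\GL_{m-r}/\mathrm O_{m-r}$. The determinant identifies the fundamental group of this fiber with $\Z$, and the double cover is nontrivial on its generator. The discriminant takes values in the square of the Pl\"ucker line bundle or of its dual. For $r\ge1$, the boundary map $\pi_2(\Gr(r,E))\to\Z$ therefore has image $2\Z$, and $\pi_1(D^r)=\Z/2\Z$.

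The last assertion holds because the subspaces which meet $N$ trivially form an affine bundle over $\Gr(r,E/N)$, which is simply connected.
\end{proof}

The universal quadratic form $\bq$ is a section of $\cO(2)$ on $\sQ(E)\times\P(E)$. For a complex $P$ on $\P(E)$, we define a complex on $\sQ(E)$ by
\begin{equation}\label{phi}
\Phi(P):=\mathrm{pr}_{1*}(\mathrm{pr}_2^*P\otimes\Psi_\bq).
\end{equation}
Let $\eps\in\{0,1\}$ be the parity of $m$ and set $a:=\frac12(m-2+\eps)$. Let $K_E$ be the intersection complex of the closure of $D^\eps$ with coefficients in $\Lambda^-_{D^\eps}$. Versions of the next lemma with coefficients in a field of characteristic zero are well known (compare \cite{Ly,N}).

\begin{lemm}\label{gauss}
We have
\[
\tau_{<0}\Phi(\Lambda_{\P(E)})\simeq\Lambda(1)[1]\qquad\text{and}\qquad\tau_{\ge0}\Phi(\Lambda_{\P(E)})\simeq K_E(-a)[-2a].
\]
The complex $K_E$ is self-dual up to shift, its odd cohomology sheaves vanish, and $\cH^{2j}(K_E)\simeq\Lambda^-_{D^{2j+\eps}}(-j)$ for all $j\ge0$.
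\end{lemm}

\begin{proof}
Let $\pi\colon\cQ\to\sQ(E)$ be the universal quadric. Since $\cQ$ is a vector bundle over $\P(E)$, it is smooth and $\pi_*\Lambda$ is self-dual up to shift. The powers of the hyperplane class define a morphism $\bigoplus_{i=0}^{m-2}\Lambda(-i)[-2i]\to\pi_*\Lambda$. Its composition with its dual is an isomorphism, because 2 is invertible. We obtain a decomposition
\[
\pi_*\Lambda\simeq P\oplus\bigoplus_{i=0}^{m-2}\Lambda(-i)[-2i]
\]
in which $P$ is self-dual up to shift. The Gysin morphism identifies the second summand with the part of $R\Gamma(\P(E),\Lambda)(1)[2]$ in nonnegative degrees. By~\eqref{psi}, the two truncations of $\Phi(\Lambda_{\P(E)})$ are therefore $\Lambda(1)[1]$ and $P$.

A quadric of corank $r<m$ is a cone with vertex $\P^{r-1}$ over a smooth quadric of dimension $m-r-2$. If $m-r$ is odd, its cohomology is spanned by the powers of the hyperplane class. If $m-r$ is even, there is one more class, of degree $m+r-2$, which comes from the difference of the two rulings. These rulings are parameterized by $\widetilde D^r$. For $r=m$, the fiber is $\P(E)$ and there is again one more class, of degree $2m-2$. Hence $P(a)[2a]$ has the cohomology sheaves announced for $K_E$.

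For $r\ge2$, the degree $r-\eps$ is smaller than the codimension $r(r+1)/2-\eps$ of $D^r$ in the closure of $D^\eps$. Thus $P(a)[2a]$ satisfies the strict support conditions. By self-duality, it also satisfies the strict cosupport conditions, so it is the intersection complex $K_E$.
\end{proof}

\begin{thebibliography}{DIM2}

\bibitem[A]{Ac} Achar, P., {\it Perverse sheaves and applications to representation theory}, Math. Surveys Monogr. {\bf 258}, Amer. Math. Soc., 2021.

\bibitem[B]{Br} Brylinski, J.-L., Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, {\it Ast\'erisque} {\bf 140--141} (1986), 3--134.

\bibitem[CVX]{CVX} Chen, T.-H., Vilonen, K., Xue, T., Hessenberg varieties, intersections of quadrics, and the Springer correspondence, {\tt arXiv:1511.00617}.

\bibitem[DIM1]{DIM1} Debarre, O., Iliev, A., Manivel, L., On nodal prime Fano threefolds of degree 10, {\it Sci. China Math.} {\bf 54} (2011), 1591--1609.

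\bibitem[DIM2]{DIM2} \bysame, Special prime Fano fourfolds of degree 10 and index 2, in {\it Recent advances in algebraic geometry}, 123--155, London Math. Soc. Lecture Note Ser. {\bf 417}, Cambridge Univ. Press, 2015.

\bibitem[DK1]{DK1} Debarre, O., Kuznetsov, A., Gushel--Mukai varieties: classification and birationalities, {\it Algebr. Geom.} {\bf 5} (2018), 15--76.

\bibitem[DK2]{DK2} \bysame, Gushel--Mukai varieties: linear spaces and periods, {\it Kyoto J. Math.} {\bf 59} (2019), 897--953.

\bibitem[DK3]{DK3} \bysame, Gushel--Mukai varieties: moduli, {\it Internat. J. Math.} {\bf 31} (2020), 2050013.

\bibitem[DK4]{DK4} \bysame, Double covers of quadratic degeneracy and Lagrangian intersection loci, {\it Math. Ann.} {\bf 378} (2020), 1435--1469.

\bibitem[DK5]{DK5} \bysame, Gushel--Mukai varieties: intermediate Jacobians, {\it \'Epijournal G\'eom. Alg\'ebrique} {\bf 4} (2020), Art.~19.

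\bibitem[D]{De} Deligne, P., La conjecture de Weil. I, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 43} (1974), 273--307.

\bibitem[FM]{FM} Fu, L., Moonen, B., Algebraic cycles on Gushel--Mukai varieties, {\tt arXiv:2207.01118}.

\bibitem[GRZ]{GRZ} Grzelakowski, K., Rampazzo, M., Zhang, S., Categorical resolutions and birational geometry of nodal Gushel--Mukai varieties, {\tt arXiv:2602.14109}.

\bibitem[KP]{KP} Kuznetsov, A., Perry, A., Categorical cones and quadratic homological projective duality, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 56} (2023), 1--57.

\bibitem[La]{La} Laumon, G., Transformation de Fourier homog\`ene, {\it Bull. Soc. Math. France} {\bf 131} (2003), 527--551.

\bibitem[Ly]{Ly} Lysenko, S., Moduli of metaplectic bundles on curves and theta-sheaves, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 39} (2006), 415--466.

\bibitem[N]{N} Nagel, J., Cohomology of complete intersections of quadrics, {\tt arXiv:2305.14073}.

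\bibitem[O1]{O1} O'Grady, K., Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics, {\it Duke Math. J.} {\bf 134} (2006), 99--137.

\bibitem[O2]{O2} \bysame, Dual double EPW-sextics and their periods, {\it Pure Appl. Math. Q.} {\bf 4} (2008), 427--468.

\bibitem[O3]{O3} \bysame, Double covers of EPW-sextics, {\it Michigan Math. J.} {\bf 62} (2013), 143--184.

\bibitem[O4]{O4} \bysame, Periods of double EPW-sextics, {\it Math. Z.} {\bf 280} (2015), 485--524.

\bibitem[S]{S} Saito, M., Mixed Hodge modules, {\it Publ. Res. Inst. Math. Sci.} {\bf 26} (1990), 221--333.

\end{thebibliography}

\end{document}
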